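# On the Independence of Fifth and Higher Order KdV-Type Equations

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider periodic equations $u_t+Lu+f(u)_x=0$ with a dispersion operator $L$ of odd order at least five and an arbitrary analytic nonlinearity. Let an analytic map commute with translations and carry the solutions near a constant into solutions of another KdV-type equation. We prove that all its values are constant functions, unless the two equations differ by an affine change of $u$. The map may be nonlocal, noninvertible and degenerate to any order. In particular, no Miura-type transformation of this general kind connects the fifth order KdV- and mKdV-type equations, in either direction. We also prove that every smooth translation invariant Poisson bracket preserved by the flow, local or not, is a multiple of the first bracket at each constant state.

PACS number(s): 02.30.Ik, 05.45.Yv, 52.35.Mw

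## 1 Introduction

Much of the theory of the KdV equation rests on Miura's map from the mKdV equation [1] and on the second Hamiltonian structure [2]. It is natural to ask whether these survive a higher order dispersion, as in the Kawahara equation [3] and its power versions
$$u_t+\gamma u_{5x}+\beta u_{3x}+\alpha u^pu_x=0,\qquad \alpha\gamma\ne0,\quad p>0. \tag{1}$$
Malik [4] derived three conserved quantities of (1), then tested one family of second brackets and one first order Miura ansatz. Both attempts failed. He concluded that the fifth order KdV-type ($p=1$) and mKdV-type ($p=2$) equations appear to be independent.

The local theory of (1) has since been developed in detail. Gandarias, Rosa, Recio and Anco [5] classified its point symmetries and low order conservation laws (see also [6]). Vašíček [7] proved, for an arbitrary nonlinearity, that all generalized symmetries are equivalent to point symmetries and that there are only finitely many independent local conservation laws. Dubrovin, Grava and Klein [8] found obstructions to integrability in the small dispersion expansion. Igonin and Manno [9] gave Lie algebraic necessary conditions for Bäcklund transformations between scalar evolution equations.

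These results concern objects built from finitely many derivatives and auxiliary variables, or formal series of such objects. They do not exclude a fully nonlocal relation, such as the Birkhoff map of the periodic KdV equation [10].

Our aim is to settle the independence question with no assumption of locality. We treat
$$u_t+Lu+f(u)_x=0. \tag{2}$$
Here $L$ is a real linear combination of $\partial_x^3,\partial_x^5,\dots,\partial_x^d$ of exact odd order $d\ge5$, and $f$ is real analytic on an interval, with $f''\not\equiv0$. No coefficient or period is excluded. The main result, Theorem 2, determines all KdV-type equations into which (2) can be mapped nontrivially near a constant. Theorem 1 shows that, for integer $p$, no smooth correction can repair the second bracket of [4]. We know of no earlier result of either kind for general nonlocal maps or brackets.

Several tools are borrowed. We use the Poincaré–Dulac normal form [11]; see [12] for normal forms of third order KdV-type equations. The principle that a nonzero resonant amplitude obstructs conservation laws is due to Zakharov and Schulman [13], and it was applied to water waves in [14, 15]. Tree expansions of amplitudes [16] and their factorization at poles are standard in field theory. For a fixed period, one must also find resonances with integer wave numbers and nonzero amplitude. We do this with the theorems of Birch [17] and of Browning and Heath-Brown [18].

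In Sec. 2 we construct the normal form and the resonances. Sec. 3 deals with conserved quantities and brackets, and Sec. 4 with Miura-type transformations. Sec. 5 discusses the scope of the results.

## 2 Normal Form and Resonances

In this section we compute the lowest terms of the normal form of (2) and show that it has nontrivial resonant terms of high degree.

By rescaling $x$, we work on $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $\mathcal U\subset C^\infty(\mathbb T,\mathbb R)$ be a convex, translation invariant open neighbourhood of a constant, whose elements take values in the domain of $f$. A map on $\mathcal U$ is *smooth* if all its iterated directional derivatives exist and are jointly continuous. It is *analytic* if, in addition, its Fourier coefficients are analytic along line segments. This includes smooth and analytic maps on Sobolev spaces, with any loss of derivatives.

Fix a constant $c$, put $f_n=f^{(n)}(c)$, and assume $f_2\neq0$. Write $u=c+\sum_k u_ke^{ikx}$ and
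$$(L+f_1\partial_x)e^{ikx}=i\omega(k)e^{ikx},\qquad \omega(k)=\gamma k^d+\cdots .$$
The polynomial $\omega$ is real and odd. A monomial $u_{k_1}\cdots u_{k_n}$ has *momentum* $k=\sum k_i$ and *frequency* $\Omega=\sum\omega(k_i)$. It is *resonant* if $\Omega=\omega(k)$. Equation (2) becomes
$$\dot u_k=-i\omega(k)u_k-ik\Big[F\Big(\sum_ju_j\Big)\Big]_k,\qquad F(v)=\sum_{n\ge2}\frac{f_n}{n!}v^n, \tag{3}$$
where $[\ ]_k$ denotes the part of momentum $k$.

We use formal power series of definite momentum. A monomial has finitely many factorizations, so each coefficient of the substitutions and derivatives below is a finite sum.

There is a formal change of variables $u_k=U^k(z)=z_k+\cdots$, with $U^k$ of momentum $k$, that turns (3) into the vector field $X+N$, where
$$X=-i\sum_k\omega(k)z_k\partial_k,\qquad N=\sum_kN^k\partial_k ,$$
and $N^k$ consists of resonant monomials of momentum $k$ and degree at least two. Indeed, the coefficients $U_M,N_M$ of a nonlinear monomial $M$ of momentum $k$ and frequency $\Omega$ must satisfy
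$$i(\omega(k)-\Omega)U_M+N_M=-ik\Big[F\Big(\sum_jU^j\Big)\Big]_M-\big[N(U^k-z_k)\big]_M . \tag{4}$$
We solve this by induction on the degree, taking $U_M=0$ for resonant $M$ and $N_M=0$ otherwise. Then $U^0=z_0$ and $N^0=0$. The last term of (4) vanishes unless $M$ has a nonlinear resonant proper divisor of nonzero momentum. This construction requires neither $d\ge5$ nor $f_2\ne0$.

We shall meet three invariant objects: a conserved series $G$, a preserved bracket $\Pi^{kl}=\{z_k,z_l\}$, and a map $w_l=\Psi^l(z)$, without constant terms, into a second normal form with data $\tilde\omega,\tilde N$. They obey
$$\begin{aligned}
XG&=-NG,\\
(X+i\omega(k)+i\omega(l))\Pi^{kl}&=\{N^k,z_l\}+\{z_k,N^l\}-N\Pi^{kl},\\
(X+i\tilde\omega(l))\Psi^l&=\tilde N^l(\Psi)-N\Psi^l .
\end{aligned} \tag{5}$$
*In each line of (5), both sides vanish.* To see this, assign to the three objects the frequencies $0$, $\omega(k)+\omega(l)$ and $\tilde\omega(l)$. If their terms of degree less than $n$ have the assigned frequency, so has the degree $n$ part of the right side. The left side contains no monomial of that frequency. Hence both sides vanish in degree $n$, and the induction continues.

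### Terms of degree two and three

Taking the third central difference of $\omega$ at $0$ gives
$$\omega(a+b+e)-\omega(a)-\omega(b)-\omega(e)=(a+b)(b+e)(e+a)\,Q(a,b,e),$$
$$Q=\frac12\int_{[-1/2,1/2]^3}\omega'''\big(\xi_1(a+b)+\xi_2(b+e)+\xi_3(e+a)\big)\,d\xi .$$
The leading form of $Q$ is definite, because $d-3$ is even. So there is an $R$ such that all real zeros of $Q$ satisfy $|a|+|b|+|e|\le R$. Put $q(a,b)=Q(a,b,0)$, so that
$$\omega(a+b)-\omega(a)-\omega(b)=ab(a+b)q(a,b).$$
With a subscript denoting the degree, (4) gives
$$N_2^j=-ijf_2z_0z_j-\frac{ijf_2}{2}\sum_{\substack{a+b=j,\ ab\ne0\\ q(a,b)=0}}z_az_b . \tag{6}$$

Put $J_k=z_kz_{-k}$. On $z_0=0$, each monomial of $N_3^j$ is either of the form $z_jJ_k$, or of the form $z_az_bz_e$ with $|a|+|b|+|e|\le R$.

Let $j,k\ne0$, $j\ne\pm k$ and $\max(|j|,|k|)>R$. By (4), $U_{z_jz_k}=-f_2/(jk\,q(j,k))$. Therefore the coefficient of $z_jJ_k$ in $N^j$ is $-ijT(j,k)$, where
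$$T(j,k)=f_3+f_2^2\,r(j,k),\qquad r(j,k)=\frac1{jk}\Big(\frac1{q(j,-k)}-\frac1{q(j,k)}\Big). \tag{7}$$
In the same way, for $|k|>R$, the coefficient of $z_kJ_k$ in $N^k$ is $-ikT(k)$, where
$$T(k)=\frac{f_3}2-\frac{f_2^2}{2k^2q(k,k)} . \tag{8}$$
The rational function $r$ is symmetric and even in each variable. For fixed $j$ and $k\to\infty$ we have $q(j,k)=\gamma d\,k^{d-3}\big(1+\frac{(d-3)j}{2k}+O(k^{-2})\big)$. Hence
$$r(j,k)=\frac{d-3}{\gamma d}\,k^{1-d}+O(k^{-d}). \tag{9}$$
The leading coefficient is nonzero and independent of $j$.

### Terms of high degree

For $\mathbf k\in\mathbb C^n$, $n\ge4$, and $S\subset\{1,\dots,n\}$, put
$$k_S=\sum_{i\in S}k_i,\qquad D_S=\omega(k_S)-\sum_{i\in S}\omega(k_i).$$
Call $\mathbf k$ a *resonance* if $\sum k_i=\sum\omega(k_i)=0$. Then $k_S$ and $D_S$ change sign when $S$ is replaced by its complement. A resonance is *primitive* if $D_S\ne0$ whenever $2\le|S|\le n-2$. Its amplitude is then
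$$A(\mathbf k)=\sum_{\text{trees}}\ \prod_{\text{inner vertices }v}f_{\deg v-1}\prod_{\text{inner edges}}\Big(-\frac{k_S}{D_S}\Big). \tag{10}$$
The trees have leaves $1,\dots,n$ and inner vertices of degree at least three, and $S$ is the set of leaves on one side of the edge. Note that $A(-\mathbf k)=A(\mathbf k)$.

Call a primitive resonance *active* if $A(\mathbf k)\ne0$, all $k_i\ne0$, and the numbers $\omega'(k_i)$ are distinct. The squares $k_i^2$ are then distinct too.

Let $\mathbf k$ be an active integer resonance. The last term of (4) vanishes for every divisor of $\prod_{j\ne i}z_{k_j}$. For such a divisor, the coefficient of $F(\sum U^j)$ is a sum over partitions into $m\ge2$ blocks, each contributing $f_m$ times the product of the coefficients $U$ of its blocks. Iterating (4) thus produces the trees of (10), rooted at the leaf $i$:
$$\text{the coefficient of }\prod_{j\ne i}z_{k_j}\text{ in }N^{-k_i}\text{ is }\ \mathrm i\,k_iA(\mathbf k). \tag{11}$$

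**Lemma.** *There is an integer vector $\mathbf k$ with nonzero entries such that $\sum k_i^{2-d}\ne0$ and $\sigma\mathbf k$ is an active resonance for all large integers $\sigma$.*

*Proof. Step 1: an active complex resonance of length four.* First replace $\omega$ by $k^d$. We seek a primitive resonance with $k_i\ne0$, with distinct $k_i^{d-1}$, and with
$$B=\sum_{i=1}^3\frac{k_i+k_4}{D_{\{i,4\}}}\ne0 .$$

For $d\ne7$ we start from three nonzero numbers with distinct $(d-1)$-th powers such that
$$\sum k_i=\sum k_i^d=0,\qquad \sum k_i^{2-d}\ne0 .$$
For $d=5$, take the cube roots of unity.

For $d\ge9$, take $k_1=ie^{-i\psi}$, $k_2=\bar k_1$ and $k_3=-y$, where $y=2\sin\psi$. Then $\sum k_i^d=\pm2\sin d\psi-y^d$. On the interval $\frac{5\pi}{6d}\le\psi\le\frac{7\pi}{6d}$, the function $2\sin d\psi$ runs from $1$ to $-1$, while $0<y<7\pi/27<0.82$. So $\sum k_i^d$ has a zero there. At that zero $y^{2-d}>2$, which gives $\sum k_i^{2-d}\neq0$. The $(d-1)$-th powers are distinct: we have $|k_3|<|k_1|=|k_2|=1$, and $k_1^{d-1}=k_2^{d-1}$ would give $y^d=|k_1^d+k_2^d|=y$.

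By the implicit function theorem, there are resonances near $(k_1,k_2,k_3,0)$ with any small $k_4\ne0$. For them $D_{\{i,4\}}=d\,k_i^{d-1}k_4(1+o(1))$. Thus $d\,k_4B\to\sum_{i\le3}k_i^{2-d}\ne0$, as required.

For $d=7$, take the roots of $k^4+k^2-\eta k+1$ with $\eta$ large. Newton's identities give $\sum k_i=\sum k_i^7=0$. One root is small. The other three are close to the cube roots of $\eta$ and satisfy $k^3=\eta-k-1/k$. Their cubes are therefore distinct and asymptotic to $\eta$, so all four sixth powers are distinct.

Put $\xi=k_1+k_2$ and $P=k_1k_2$. Then $k_3k_4=1/P$ and $P+1/P-\xi^2=1$, so
$$D_{\{1,2\}}=7\xi P(\xi^2-P)^2=7\xi(\xi^2-1).$$
The three values of $\xi^2$, one for each pairing of the roots, are the zeros of the resolvent cubic $\chi(t)=t^3+2t^2-3t-\eta^2$. Since $\chi(0)=\chi(1)=-\eta^2$, the resonance is primitive, and
$$B=-\frac{\chi'(1)}{7\chi(1)}=\frac4{7\eta^2}\ne0 .$$

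Now return to $\omega$. As $\sigma\to\infty$, $\omega(\sigma k)/(\gamma\sigma^d)\to k^d$. The implicit function theorem gives resonances $\sigma(\mathbf k+o(1))$ of $\omega$, with amplitude
$$f_3-f_2^2\gamma^{-1}\sigma^{1-d}(B+o(1)).$$
They are active for large $\sigma$, whether or not $f_3$ vanishes.

*Step 2: doubling.* Let $\mathcal P$ be either the span of $k$ and $\omega(k)$, or the space of all odd polynomials of degree at most $d$. Put $s=\dim\mathcal P$. Both spaces have the following property.

(∗) If $P\in\mathcal P$ and $P'$ vanishes at $s$ points with distinct values of $\omega'$, then $P=0$.

Let $Z_n\subset\mathbb C^n$ be defined by $\sum_iP(k_i)=0$ for all $P\in\mathcal P$. We claim that *if some active resonance has length $n\ge2s$, then $Z_{2n-2}$ contains an active resonance.*

Write the given resonance as $(\mathbf x,-\xi)$ with $\mathbf x\in\mathbb C^{n-1}$. Consider the points $\mathbf y$ near $-\mathbf x$ with $(\mathbf x,\mathbf y)\in Z_{2n-2}$. By (∗), any $s$ coordinates of $\mathbf y$ can be solved for in terms of the others. Since $n-1>s$, these points form a manifold on which no coordinate is constant. Choose $\mathbf y$ so that all $2n-2$ values of $\omega'$ at $\mathbf k^0=(\mathbf x,\mathbf y)$ are distinct. The resonance $(\mathbf y,\xi)$ is active, being close to $(-\mathbf x,\xi)$.

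Let $H$ be the set of indices of $\mathbf x$, and call $H$ and $H^c$ the halves. We have $D_H(\mathbf k^0)=0$ and
$$\partial_iD_S=\begin{cases}\omega'(k_S)-\omega'(k_i),&i\in S,\\0,&i\notin S.\end{cases}$$
By (∗), $Z_{2n-2}$ is smooth at $\mathbf k^0$. If $dD_H=d\sum P(k_i)$ there, then $P'$ vanishes on $\mathbf y$. So $P=0$ and all $\omega'(x_i)$ coincide, which is false. Hence $E=Z_{2n-2}\cap\{D_H=0\}$ is a smooth hypersurface of $Z_{2n-2}$ near $\mathbf k^0$.

Suppose that $D_S$ vanishes on $E$ near $\mathbf k^0$, where $2\le|S|\le2n-4$ and $S\ne H,H^c$. Then $dD_S$ is a combination of $dD_H$ and the differentials of the equations of $Z_{2n-2}$. So on each half, $\partial_iD_S=P'(k_i)$ for some $P\in\mathcal P$.

A half has at least $2s-1$ indices, so at least $s$ of them lie outside $S$ or at least $s$ lie inside $S$. By (∗), $P'=0$ in the first case and $P'=\omega'(k_S)-\omega'$ in the second. In both cases, every index of that half on the other side of $S$ satisfies $\omega'(k_i)=\omega'(k_S)$. At most one index in the whole tuple has this property.

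Thus $S$ differs by at most one index from a union of halves. By our assumptions on $S$, either $S$ or $S^c$ is then a half with one index removed. Primitivity of $(\mathbf x,-\xi)$ and $(\mathbf y,\xi)$ gives $D_S(\mathbf k^0)\ne0$, a contradiction.

Consequently $E$ has points $(\mathbf x',\mathbf y')$ arbitrarily near $\mathbf k^0$ at which $D_H=-D_{H^c}$ is the only vanishing denominator in (10). At such a point $D_HA$ extends holomorphically on $Z_{2n-2}$. Cutting each tree at the edge that separates the halves shows that its value is
$$-k_H\,A(\mathbf x',-k_H)\,A(\mathbf y',k_H)\ne0 .$$
The nearby points of $Z_{2n-2}\setminus E$ are active. This proves the claim.

*Step 3: integer points.* Start from Step 1 and apply Step 2 repeatedly with $s=2$, and finally once with $s=(d+1)/2$. For arbitrarily large $n$, this gives an active point on the cone
$$V:\quad \sum k_i=\sum k_i^3=\dots=\sum k_i^d=0\quad\text{in }\mathbb C^n .$$
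If $n\ge d$, then $\sum k_i^{2-d}$ is not constant on $V$ near that point. Otherwise $k_i^{1-d}=P'(k_i)$ for all $i$ and some $P\in\mathcal P$. Then $1-k^{d-1}P'(k)$, a nonzero polynomial of degree at most $d-1$ in $k^2$, would vanish at $n$ distinct values of $k^2$. So the active points with $\sum k_i^{2-d}\ne0$ form a nonempty Zariski open subset $V^\circ$ of $V$.

We use two published results.

- Rational forms of prescribed odd degrees in sufficiently many variables have a nontrivial common rational zero [17].
- A smooth, geometrically integral projective variety $Y$ over $\mathbb Q$ satisfies weak approximation if $\dim Y\ge(\deg Y-1)2^{\deg Y}-1$ [18, Theorem 1.1].

The Jacobian of the equations of $V$ has rank $s$ unless the $k_i^2$ take fewer than $s$ values. That exceptional set has dimension $s-2$ in $\mathbb P^{n-1}$. A general linear subspace of codimension $s-1$, which we may take rational, avoids it and meets the image of $V^\circ$. By Bertini's theorem, this subspace cuts $\mathbb PV$ in a smooth complete intersection $Y$ of dimension $n-2s$ and degree $3\cdot5\cdots d$. Such a $Y$ is geometrically integral.

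Take $n$ large. Then $Y$ has a rational point by the first result, and $Y(\mathbb Q)$ is dense in $Y(\mathbb R)$ by the second. Since $Y$ is smooth and has a real point, $Y(\mathbb R)$ is Zariski dense in $Y$. Hence there is an integer vector $\mathbf k\in V$ such that the line $\mathbb C\mathbf k$ meets $V^\circ$. All but finitely many points of this line lie in $V^\circ$. ∎

## 3 Conserved Quantities and Second Hamiltonian Structure

We now show how these resonances restrict conserved quantities and brackets.

Let $G=\sum_{k>0}\mu_kJ_k+O(z^3)$ be a conserved series of momentum zero on $z_0=0$. By (5), $NG=0$. Take the coefficient of $z_{k_1}\cdots z_{k_n}$ for an active integer resonance. By primitivity, only the terms (11) of $N$ contribute, and we obtain the Zakharov–Schulman relation
$$\sum_ik_i\,\mu_{|k_i|}=0 . \tag{12}$$
Applying this to the momentum zero part of a Taylor series, we see that *for infinitely many $k$, no smooth conserved functional has the form $|u_k|^2+O((u-c)^3)$.* So (2) has no analogue of the KdV action variables [10], even as formal series.

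Next consider a bracket
$$\{G_1,G_2\}=\int\frac{\delta G_1}{\delta u}\,\mathcal D(u)\,\frac{\delta G_2}{\delta u}\,dx .$$
Here $\mathcal D(u)$ is a skew-symmetric operator on $C^\infty(\mathbb T)$, and $(u,v)\mapsto\mathcal D(u)v$ is smooth and commutes with translations. The bracket is *preserved* if the time derivative along (2) obeys the Leibniz rule on the brackets $\{u_k,u_l\}$. By the Jacobi identity, this holds for every Poisson bracket in which (2) is Hamiltonian. The first bracket is $\mathcal D=\partial_x$.

**Theorem 1.** *If $\mathcal D$ is preserved by (2), then $\mathcal D(c)=\kappa(c)\,\partial_x$ for every constant $c\in\mathcal U$, with a scalar $\kappa(c)$. If $\mathcal D$ is a differential operator whose coefficients are analytic in $u$ and finitely many derivatives, then $\mathcal D$ is a constant multiple of $\partial_x$.*

*Proof.* By continuity we may assume $f_2\ne0$. In the normal form variables, for $k\neq 0$,
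$$\Pi^{k,-k}=ka_k+\cdots,\qquad \Pi^{k0}=kb_kz_k+\cdots,$$
with $a_{-k}=a_k$. The change of variables does not alter constant terms, so we must show that $a_k$ is independent of $k$. By (5),
$$N\Pi^{kl}=\{N^k,z_l\}-\{N^l,z_k\}. \tag{13}$$

Let $0<k<l$ and $l>R$. The series $\Pi^{kl}$ has no constant term, and it has no linear term because $\omega(k+l)\ne\omega(k)+\omega(l)$. So the left side of (13) has no quadratic term. By (6) and (7), the coefficient of $z_kz_l$ in $\{N^k,z_l\}$ is $ikl\,(T(k,l)a_l+f_2b_l)$. The same holds with $k$ and $l$ exchanged. With $e_k=-(f_3a_k+f_2b_k)/f_2^2$, we get
$$r(k,l)(a_k-a_l)=e_k-e_l . \tag{14}$$
By (9) and symmetry, there are positive integers $k,k'$ such that the rational functions $r(k,\cdot)$ and $r(k',\cdot)$ differ. Subtracting the two corresponding equations (14) shows that $a_l=a(l)$ for large $l$, with $a$ a rational function.

Now take an active integer resonance, and write (13) for the indices $-k_1,-k_2$. Consider the coefficient of $z_{k_3}\cdots z_{k_n}$. On the left it vanishes by primitivity.

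In $\{N^{-k_1},z_{-k_2}\}=\sum_j\partial_jN^{-k_1}\,\Pi^{j,-k_2}$, a contribution requires a resonant monomial $z_j\prod_{i\in S}z_{k_i}$ of momentum $-k_1$, with $\emptyset\ne S\subset\{3,\dots,n\}$. This means $D_{S\cup\{1\}}=0$, so $S=\{3,\dots,n\}$ and $j=k_2$. The other term is treated in the same way. By (11),
$$ik_1k_2A(\mathbf k)\,(a_{k_2}-a_{k_1})=0 .$$
The Lemma therefore gives $a(\sigma|k_1|)=a(\sigma|k_2|)$ for all large integers $\sigma$. Since $|k_1|\ne|k_2|$, the rational function $a$ is constant.

By (14), $e_l$ is then constant for large $l$. So for every $k$, the product $r(k,l)(a_k-a)$ is constant for large $l$. By (9), this forces $a_k=a$.

For the second assertion, fix $c$ and subtract the preserved operator $\kappa(c)\partial_x$. If the remainder is nonzero, its lowest Taylor term at $c$ has degree $n\ge1$ and is preserved by the linearized flow. Its symbol is a polynomial in $k_0,\dots,k_n$ that vanishes at all integer points with $\omega(\sum k_i)\ne\sum\omega(k_i)$. Such a polynomial is zero, a contradiction. ∎

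In [4] a second bracket is sought for which the Hamiltonian is the momentum $\frac12\int u^2dx$, so that the equation reads $u_t=\mathcal D(u)u$. Linearizing at $u=0$ gives $\mathcal D(0)=-L-f'(0)\partial_x$, contrary to Theorem 1. Thus, *for integer $p$, no such Poisson bracket, local or nonlocal, is smooth near $u=0$.*

## 4 Miura-Type Transformations

Here we find all equations
$$w_t+\tilde Lw+g(w)_x=0 \tag{15}$$
into which (2) can be mapped. The operator $\tilde L$ is any finite real combination of $\partial_x^3,\partial_x^5,\dots$, and $g$ is any real analytic function on an interval. So (15) may be linear, or of third order.

A *Miura map* is a smooth map $\Phi:\mathcal U\to C(\mathbb T,\mathbb R)$ that commutes with translations and satisfies, Fourier mode by Fourier mode,
$$\Phi'(u)\big(Lu+f(u)_x\big)=\tilde L\Phi(u)+g(\Phi(u))_x . \tag{16}$$
This says that $w=\Phi(u)$ solves (15) when $u$ solves (2). Transformations that also rescale $x$ and $t$, or pass to a moving frame, are included, because these operations only change $\tilde L$ and $g$.

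**Theorem 2.** *For every Miura map from (2) to (15), at least one of the following holds.*

*(a) All nonzero Fourier modes of $\Phi$ vanish to infinite order at every constant in $\mathcal U$. If $\Phi$ is analytic, then $\Phi(u)$ is a constant function for every $u\in\mathcal U$.*

*(b) $\tilde L=L$, and $f'(u)=g'(\lambda u+\nu)$ for some constants $\lambda\ne0$ and $\nu$. Moreover, for $c$ in some interval, $\Phi(c)=\lambda c+\nu$ and $\Phi'(c)$ is a Fourier multiplier of constant modulus $|\lambda|$.*

Both cases occur. The mass, the momentum and the energy, regarded as constant solutions of (15), are maps of type (a). In case (b), $w=\lambda u+\nu$ is itself a Miura map.

*Proof.* Since $\Phi$ commutes with translations, $\Phi(c)=h(c)$ is a constant for each constant $c$.

Suppose that for every $c$, the Taylor series of the nonzero modes of $\Phi$ vanish on $u_0=0$. Differentiating in $c$, and using the density of trigonometric polynomials, we obtain the first assertion of (a). The second follows by convexity of $\mathcal U$.

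Otherwise, by continuity, there is an interval of values of $c$ on which $f_2\ne0$ and one of these series is nonzero. Fix such a $c$ and put $g_n=g^{(n)}(h(c))$. Bring both equations to normal form and set $z_0=0$. The Taylor series of $\Phi$ becomes a map $w_l=\Psi^l(z)$, where $\Psi^l$ has momentum $l$:
$$\Psi^0=\sum_{k>0}\mu_kJ_k+\cdots,\qquad \Psi^l=\phi_lz_l+\cdots\quad(l\ne0).$$
Here $\phi_l$ is the symbol of $\Phi'(c)$, and $\phi_{-l}=\bar\phi_l$. The normalizing change for (15) preserves the set of constants, so some $\Psi^l$ with $l\ne0$ is nonzero. By (5), every monomial of $\Psi^l$ has frequency $\tilde\omega(l)$, and
$$N\Psi^0=0,\qquad N\Psi^l=\tilde N^l(\Psi). \tag{17}$$
Put $\Sigma=\{l\ne0:\phi_l\ne0\}$.

*Step 1: $\Sigma$ is infinite.* Suppose that $\Sigma$ is finite, possibly empty. We shall compute $\mu_k$ for large $k$ and contradict (12).

Let $m$ be the lowest degree occurring in the series $\Psi^l$, $l\ne0$. Fix an $l\neq0$ and a monomial of degree $m$ occurring in $\Psi^l$. Enlarge $R$ so that $[-R,R]$ contains $\Sigma$ and all indices of this monomial. Call $z_j$ *low* if $0<|j|\le R$.

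Take $k>R$, and set to zero all variables except the low ones and $z_{\pm k}$. By Sec. 2, $N_2$ and $N_3$ are tangent to this subspace. On it $N_2$ involves only low variables, and
$$N_3=N_3^{\rm low}+J_k\Lambda_k+\Theta\,(z_k\partial_k-z_{-k}\partial_{-k}),\qquad \Lambda_k=-i\sum_{0<|j|\le R}j\,T(j,k)\,z_j\partial_j .$$
Here $N_3^{\rm low}$ involves only low variables, and $\Theta$ is linear in the $J$'s. The last term annihilates $J_k$ and the low variables.

Keep only the monomials with equal powers of $z_k$ and $z_{-k}$. The parts of $\Psi^l$ of degrees $m$ and $m+1$ then take the form
$$\sum_{i=0}^{\rho}a_iJ_k^i\qquad\text{and}\qquad\sum_ib_iJ_k^i ,$$
where $a_i,b_i$ are polynomials in the low variables. Since $a_0\neq0$, we may take $a_\rho\ne0$. The polynomial $a_\rho$ has momentum $l$, so its degree $m-2\rho$ is positive. In particular, $\rho=0$ if $m\le2$.

Put $a=a_\rho$ and $b=b_{\rho+1}$. We claim that, for large $k$, the coefficient of $J_k^{\rho+1}$ in the degree $m+2$ part of (17) reads
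$$\Lambda_ka+N_2b=-il\,g_2\mu_k\,a . \tag{18}$$
The left side comes from $N_3\Psi^l_m+N_2\Psi^l_{m+1}$. The right side comes from the term $-ilg_2w_0w_l$ of $\tilde N^l$. Terms $w_0^iw_l$ with $i\ge2$ have too high a degree. Every other term of $\tilde N^l$ has at least two factors with nonzero index, and so can matter only if $m\le2$.

- If $m=1$, such a term must factor $z_kz_{-k}z_l$ into at least two monomials of nonzero momentum. One factor is then $z_k$ or $z_{-k}$, whose coefficient $\phi_{\pm k}$ is zero.
- If $m=2$, it must factor $z_kz_{-k}z_jz_{j'}$, with $z_j,z_{j'}$ low, as $(z_kz_j)(z_{-k}z_{j'})$. This requires $\tilde\omega(k+j)=\omega(k)+\omega(j)$. That equation is not an identity in $k$: the polynomial $\tilde\omega(x)$ is odd, whereas $\omega(x-j)+\omega(j)$ has a nonzero $x^{d-1}$ term. So it fails for all low $j$ once $k$ is large.

This proves (18).

We now eliminate $b$. Use the inner product of $L^2$ with the Gaussian weight $\exp(-\sum|z_j|^2)$ on the real subspace $z_{-j}=\bar z_j$ of the low variables. By (6), $N_2$ is a real vector field there. It is divergence free, since $N_2^j$ does not contain $z_j$. It also preserves the weight. Indeed, $\sum_jz_{-j}N_2^j$ is a multiple of $\sum j_3\,z_{j_1}z_{j_2}z_{j_3}$, taken over a permutation invariant set of triples with $j_1+j_2+j_3=0$, and this sum vanishes. So $N_2$ is skew-symmetric on polynomials.

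If $m\ge2$, the degree $m+1$ part of (17) gives $N_2a=0$. If $m=1$, then $b$ is a constant. In both cases $\langle N_2b,a\rangle=0$, and (18) yields
$$-il\,g_2\mu_k\,\|a\|^2=\langle\Lambda_ka,a\rangle .$$
The polynomial $a$ may depend on $k$, but it lies in the fixed finite-dimensional space of low polynomials of momentum $l$ and degree at most $m$. On that space $\sum_jjz_j\partial_j$ acts as multiplication by $l$. By (7) and (9),
$$g_2\mu_k=f_3+\frac{(d-3)f_2^2}{\gamma d}\,k^{1-d}+O(k^{-d}). \tag{19}$$

But $\Psi^0$ is conserved, so (12) applies to the resonances $\sigma\mathbf k$ of the Lemma. Since $\sum k_i=0$, it gives
$$0=g_2\sum_i\sigma k_i\,\mu_{|\sigma k_i|}=\frac{(d-3)f_2^2}{\gamma d}\,\sigma^{2-d}\sum_ik_i^{2-d}+O(\sigma^{1-d}).$$
This is false for large $\sigma$. Hence $\Sigma$ is infinite.

*Step 2: comparison of the equations.* For $l\in\Sigma$ we have $\tilde\omega(l)=\omega(l)$. The two polynomials therefore coincide:
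$$\tilde L=L,\qquad g'(h(c))=f'(c). \tag{20}$$
In particular, both equations have the same $q$ and $r$.

Fix any $k>0$ and take $l\in\Sigma$ large. By (6) and (7), the coefficient of $z_lJ_k$ in (17), divided by $-il\phi_l$, gives
$$f_3+f_2^2\,r(l,k)=|\phi_k|^2\big(g_3+g_2^2\,r(l,k)\big)+g_2\mu_k . \tag{21}$$
As $l\to\infty$, $r(l,k)$ is nonzero and tends to zero. Hence
$$f_2^2=|\phi_k|^2g_2^2,\qquad f_3=|\phi_k|^2g_3+g_2\mu_k . \tag{22}$$
In particular $g_2\ne0$ and every $\phi_k\ne0$. For $k>R$, take $l=k$ in (17). By (8), the coefficient of $z_kJ_k$ gives
$$\frac{f_3}2-\frac{f_2^2}{2k^2q(k,k)}=|\phi_k|^2\Big(\frac{g_3}2-\frac{g_2^2}{2k^2q(k,k)}\Big)+g_2\mu_k . \tag{23}$$
Together with (22), this forces $\mu_k=0$ and $f_3=|\phi_k|^2g_3$.

All of this holds for $c$ in an interval, so we may differentiate (20):
$$f_2=g_2h',\qquad f_3=g_3h'^2+g_2h'' .$$
The first relation and (22) give $|\phi_k|=|h'|\ne0$. The second then gives $h''=0$. Thus $h(c)=\lambda c+\nu$ on the interval, and (b) follows from (20) and the analyticity of $f$ and $g$. ∎

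We draw three consequences.

*Power nonlinearities.* Let $f'=\alpha u^p$ and $g'=\tilde\alpha w^{\tilde p}+\text{const}$, with non-integer powers taken on the positive half-line. In case (b), the logarithmic derivative of $f''$ gives
$$\frac{p-1}{u}=\frac{\lambda(\tilde p-1)}{\lambda u+\nu},$$
and so $p=\tilde p$. Hence *every analytic Miura map between two equations (1) with different powers takes only constant functions as values.* This holds for all coefficients, all periods and in both directions. The same is true of analytic Miura maps from (1) to the KdV equation, the mKdV equation or a linear equation of the form (15).

*Differential substitutions.* Let $\Phi(u)=\varphi(u,u_x,\dots,u_{nx})$ be a Miura map of any order, with $\varphi$ analytic on a connected neighbourhood of $(c,0,\dots,0)$. Then *$\varphi$ is constant or equals $\lambda u+\nu$.*

In case (a), apply $\Phi$ to functions that have a prescribed jet at $x=0$ and equal $c$ near $x=\pi$. This shows that $\varphi$ is constant. In case (b), the symbol of $\Phi'$ at a constant of the interval is a polynomial of constant modulus, so it equals its value $\lambda$ at $k=0$. The lowest Taylor term of $\Phi-\lambda u-\nu$ therefore has degree at least two. By (16) it contains only resonant monomials. Its polynomial symbol must vanish, as at the end of the proof of Theorem 1.

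*Solitary waves.* Let $f$ and $g$ be defined on $\mathbb R$, and suppose the equations are not related as in (b). Let $\Phi:C_b^n(\mathbb R)\to C_b(\mathbb R)$ be analytic, commute with translations, and satisfy (16) on smooth periodic functions. Assume that $\Phi(u_j)\to\Phi(u)$ pointwise whenever $u_j$ is bounded in $C^n_b$ and tends to $u$ in $C^n$ on compact sets. Theorem 2 applies to every period, and every $u$ is such a limit of smooth periodic functions. Hence *$\Phi$ sends every function, and in particular every solitary wave, to a constant.*

## 5 Discussions

The independence suggested in [4] on the basis of one ansatz holds for all analytic Miura maps defined near a constant. It extends to all analytic nonlinearities and all odd orders $d\ge5$.

The bound on $d$ cannot be lowered, because Miura's map and Magri's bracket violate Theorems 2 and 1 for $d=3$. The proof shows what is special about that order. There $q$ is constant and $r$ vanishes, so (21) no longer determines $|\phi_k|$. For the map $w=v_x-\frac{\alpha}{6\beta}v^2$ at $v=0$, one has
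$$f_2=g_3=0,\quad g_2=\alpha,\quad f_3=-\frac{\alpha^2}{3\beta},\quad q=-3\beta .$$
Both (21) and (23) are then satisfied by $\phi_k=ik$ and $\mu_k=-\alpha/(3\beta)$. Any fifth order term, however small, makes $r$ nonconstant and destroys this solution.

Some questions are not answered here. We have classified the pairs of equations connected by a Miura map, but not all nonlocal maps between equivalent equations, nor all nonlocal conserved functionals. Nonlocal brackets are determined only at constant states. Transformations that are singular at every constant, such as $w=u_{xx}/u_x$, lie outside our hypotheses.
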